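\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}

\title{The cost of learning the optimal design for generalized raking estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a two-phase study is analysed by generalized raking, the best stratified design applies Neyman allocation to residuals of influence functions. These residuals are unknown before sampling. We determine how closely any design and any estimator can match the optimal variance for their total, uniformly over finite cohorts of bounded kurtosis. With a budget of $n$ individuals, the minimax relative excess in mean squared error is of constant order for one wave, of order $n^{-1/2}$ for two waves, and of order $(\log n)/n$ for three. Further waves do not help to leading order, even if sampling is fully sequential. We find the exact constant in each case, allowing for sampling without replacement and for strata smaller than the budget. A cross-fitted calibration estimator attains the bounds.
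\end{abstract}

\section{Introduction}

In a two-phase study, cheap variables are recorded for a whole cohort and expensive ones for a subsample. Generalized raking \citep{deville} uses the cheap variables to adjust the sampling weights, and needs no outcome model to be valid. \citet{CL21} showed that its first-order variance is minimized by Neyman allocation \citep{neyman} on the residuals of the influence functions given the auxiliary variables. They noted that this design cannot be computed in advance, and suggested approximating it over several waves.

Multiwave designs were developed by \citet{mcisaac}, \citet{CL20} and, for raking, \citet{yang}. \citet{kluger} proved asymptotic normality of raking-type estimators under multiwave sampling. First-order optimality of adaptive Neyman allocation is known in several settings \citep{hahn,armstrong,morikawa}. First-order theory cannot say how many waves are needed, or how large the first should be.

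The closest second-order results are those of \citet{zhao}, whose relative criterion and kurtosis condition we adapt. For two groups of independent observations without auxiliary variables, he compared the proxy $\sigma_1^2/n_1+\sigma_2^2/n_2$ with its minimum. He obtained the ratio $2$ for one stage, about $1+O(n^{-(M-1)/M})$ for $M$ stages, and a general lower bound $1+\Omega(n^{-1})$. Additive regret for bounded outcomes is a different criterion with different rates \citep{carpentier,yamin}, and \citet{aznag} give local lower bounds for estimating several group means. The use of a third stage to remove the inefficiency of two appears in \citet{hall}.

In this article, we replace the unattainable optimum of \citet{CL21} by feasible designs that are minimax to second order among all designs and estimators. The criterion is the actual mean squared error in a fixed finite cohort. Three waves give an excess of order $(\log n)/n$, which beats $n^{-(M-1)/M}$ for every fixed $M$, and we show that the logarithm cannot be removed. Section~\ref{sec:not} sets out notation and Section~\ref{sec:est} defines the estimator. Section~\ref{sec:opt} states the theorem and the designs, Section~\ref{sec:gain} gives consequences, and Section~\ref{sec:disc} describes the limitations. Proofs are in the Appendix.

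\section{Notation}\label{sec:not}

A fixed cohort of $N$ individuals is divided into $K\ge2$ strata of sizes $N_k$. Auxiliary variables $S_i\in\mathbb R^d$ are known for everyone, and $x_i=(1,S_i)$. A value $h_i$ is revealed when individual $i$ is sampled. The target is $T=\sum_i h_i$. For a regression coefficient, $h_i$ is the influence function and $(\hat T-T)/N$ is the linearized phase-2 error, whose variance \citet{CL21} minimize. Expectations refer to the sampling, except in Appendix~\ref{app:low}.

Let $r_i$ be the residual from the least squares regression of $h$ on $x$ within the stratum of $i$. Put
\[
\sigma_k^2=\frac1{N_k-1}\sum_{i\in k}r_i^2,\qquad a_k=N_k\sigma_k,\qquad A=\sum_ka_k,\qquad B=\sum_k N_k\sigma_k^2 .
\]
We fix $K$, $d$ and $\kappa>1$, let the budget $n$ tend to infinity, and assume the following.
\begin{itemize}
\item[(A1)] In each stratum, every linear combination of $h$ and $S$ has fourth central moment at most $\kappa$ times the square of its second central moment.
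\item[(A2)] $N_k/n\to\rho_k\in(0,\infty]$, $\sum_k\rho_k>1$, and no subset of the $\rho_k$ sums to exactly $1$.
\end{itemize}
Condition (A1) imposes no regression model, and no bound on the scales, on the ratios of the $\sigma_k$, or on how well $S$ predicts $h$. For given stratum proportions, (A2) excludes only finitely many sampling fractions.

An \emph{$M$-wave procedure} samples at most $n$ individuals in $M$ successive waves and then reports an arbitrary estimator $\hat T$. Each wave is chosen by any randomized rule based on the phase-1 data and the values of $h$ seen in earlier waves. The case $M=n$ is fully sequential sampling.

\section{Design-based estimators}\label{sec:est}

\subsection{Generalized raking estimator}

We calibrate within strata, so $\hat T=\sum_iw_ih_i$, where $w_i=0$ for unsampled individuals and
\begin{equation}\label{eq:cal}
\sum_{i\in k}w_ix_i=\sum_{i\in k}x_i\qquad(k=1,\dots,K).
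\end{equation}
Under stratified simple random sampling with sizes $\nu_k$, the first-order variance is $F(\nu)-B$, where $F(\nu)=\sum_ka_k^2/\nu_k$ and $0/0=0$ \citep[Chapter 7]{cochran}. The formula of \citet{CL21} has $\var(h-S\cdot\theta\mid k)$ in place of $\sigma_k^2$, for one common $\theta$. That is never smaller, so our benchmark is at least as demanding as theirs.

\subsection{Cross-fitted estimator}\label{sec:cf}

To control second-order terms we use cross-fitting \citep{chern,dagdoug}. In each stratum, drop redundant coordinates of $x$, leaving $p\le d+1$, and proceed as follows.
\begin{enumerate}
\item Sample a set $P$ of $p$ \emph{anchors}, with probability proportional to $\det(x_i:i\in P)^2$. This is volume sampling \citep{derez}. The anchors stay in the cohort.
\item Independently, split the stratum at random into halves $H=1,2$, of sizes $N_k^1=\lfloor N_k/2\rfloor$ and $N_k^2=\lceil N_k/2\rceil$, and order each half at random. Write $H'$ for the other half.
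\item Sample the first $b_k$ individuals of each half. Let $\hat\theta_k^H$ be their least squares coefficient if their mean of $xx^\top$ is at least half the stratum mean, in the positive semidefinite order. Otherwise let $\hat\theta_k^H$ interpolate the anchors.
\item Extend the sample in half $H$ to its first $\nu_k^H$ individuals, where $b_k\le\nu_k^H\le\lfloor N_k/2\rfloor$. The $\nu_k^H$ may depend on the step-3 samples of the halves $H'$ of all strata.
\end{enumerate}
The estimator is $\hat T=\sum_k\hat T_k$, where
\begin{equation}\label{eq:cf}
\hat T_k=\sum_{H=1}^2\Big\{\sum_{i\in\text{half }H}x_i\cdot\hat\theta_k^{H'}+\frac{N_k^H}{\nu_k^H}\sum_{i\in\text{sample }H}\big(h_i-x_i\cdot\hat\theta_k^{H'}\big)\Big\}.
\end{equation}
Given the sample, $\hat T_k$ is linear in $h$ and is exact when $h$ is linear in $x$. Its weights therefore satisfy \eqref{eq:cal}. A real allocation $\nu$ is converted to a sample size per half by
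\[
\langle\nu\rangle_k=\min\{\lfloor N_k/2\rfloor,\ \max(1,\lceil\nu_k/2\rceil)\}.
\]

\section{On optimal multiwave designs}\label{sec:opt}

\subsection{Neyman allocation}

Call $\nu$ feasible if $0\le\nu_k\le N_k$ and $\sum_k\nu_k\le n$. Then $F$ is minimized by
\[
\nu_k^*=\nu_k^*(a)=\min(N_k,\tau a_k),
\]
with $\tau$ chosen to spend the budget. If the strata with $a_k>0$ contain at most $n$ individuals, we take them whole, put $\tau=\infty$, and share the remainder among the other strata in proportion to $N_k$. Write $F^*=F(\nu^*)$. The optimal variance is $V^*=F^*-B$.

\subsection{Optimal design when the residuals are unknown}

Let $\cE_M(n)$ be the infimum of the numbers $e\ge0$ for which some $M$-wave procedure satisfies
\begin{equation}\label{eq:guar}
E(\hat T-T)^2\le V^*+eF^*
\end{equation}
for every cohort with the given stratum sizes that obeys (A1). When no stratum is exhausted, $F^*=A^2/n$, so a small excess $e$ amounts to wasting about $ne$ individuals. Define
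\[
\Pi=\Big\{\pi:\ 0\le\pi_k\le\rho_k,\ \sum_k\pi_k=1\Big\},\qquad
k_0=\max_{\pi\in\Pi}\#\{k:\pi_k=0\},\qquad
q=\frac12\Big(1+\sqrt{\frac{\kappa-1}{\kappa+3}}\Big),
\]
\[
\Lambda(\mu,\pi)=\sum_k\Big\{\mu_k1(\pi_k=0)+\frac{(\kappa-1)\pi_k(1-\pi_k)}{4\mu_k}\Big\},\qquad
\Gamma=\inf_{\mu\in(0,\infty)^K}\ \sup_{\pi\in\Pi}\Lambda(\mu,\pi).
\]

\begin{theorem}\label{thm}
Under (A2), as $n\to\infty$,
\begin{enumerate}
\item[(i)] $\cE_1(n)\to\sum_k\min(\rho_k,1)-1$;
\item[(ii)] $\sqrt n\,\cE_2(n)\to\Gamma$;
\item[(iii)] $\dfrac{n}{\log n}\,\cE_M(n)\to\dfrac{2k_0}{\log(1/q)}$ for every sequence $M=M(n)\ge3$.
\end{enumerate}
The upper bounds are achieved by the designs of Section~\ref{sec:des}, whose estimators satisfy \eqref{eq:cal}.
\end{theorem}

The two terms of $\Lambda$ are the cost of a pilot of size $\mu_k\sqrt n$ in a stratum that did not need one, and the cost of misjudging the variances. In (iii), $q$ is the largest fraction of a stratum on which a non-constant variable of kurtosis at most $\kappa$ can be constant. The pilot must make the chance of missing all the variation about $n^{-2}$, and it is wasted in up to $k_0$ strata. The upper and lower bounds are proved in Appendices~\ref{app:up} and~\ref{app:low}.

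\subsection{Designs attaining the bounds}\label{sec:des}

For a sample of size $b$ from stratum $k$, with residual sum of squares RSS from the regression of $h$ on $x$, define $\hat\sigma_k^2=N_k\,\mathrm{RSS}/\{(N_k-1)b\}$.

\paragraph{One wave.} Put $\bar N_k=\min(n,N_k)$. Use \eqref{eq:cf} with $b_k=\nu_k^H=\langle\nu\rangle_k$, where $\nu_k\propto\bar N_k$ and $\sum_k\nu_k=n-K(d+3)$.

\paragraph{Refining a guess.} Suppose we have guesses $s_k\ge0$ for the $\sigma_k$ and a factor $L\ge1$. Put $\tilde p_k=N_ks_k/\sum_lN_ls_l$ and $b_k=\max(1,\lceil c_0n\tilde p_k\rceil)$, where $c_0=\min_k\bar N_k/(10nL^2)$. From the first $b_k$ individuals of half $H'$ compute $\hat\sigma_k$, and truncate it to $[s_k/L,Ls_k]$. Let $\hat\nu^{H'}$ be the Neyman allocation for these estimates, and use \eqref{eq:cf} with $\nu_k^H=\langle\hat\nu^{H'}\rangle_k$. This takes two waves.

\paragraph{The pilot.} The two- and three-wave designs share their first wave and their form of estimator. Fix a small $\eps>0$ and even sizes $m_k$. In wave 1, compute $\hat T_k^{(1)}$ from \eqref{eq:cf} with $b_k=\nu_k^H=m_k/2$. These $m_k$ individuals are the \emph{pilot}, a simple random sample of the stratum. From it compute $\hat a_k=N_k\hat\sigma_k$ and
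\[
D_k=\max\{\nu_k^*(\hat a),\eps n\},\qquad\omega_k=\frac{m_k}{D_k},\qquad\lambda_k=\frac{\omega_kN_k-m_k}{N_k-m_k}.
\]
The \emph{remaining cohort} is obtained by deleting the pilot and multiplying $h$ by $1-\lambda_k$ in stratum $k$. Its stratum sizes are $N_k'=N_k-m_k$, and its budget is $n'=n-\sum_km_k-2K(d+2)$. Later waves give an estimate $\hat T'$ of its total. Following the idea of \citet{raj}, we report
\begin{equation}\label{eq:final}
\hat T=\sum_k\Big\{\lambda_k\hat T_k^{(1)}+(1-\lambda_k)\sum_{i\in\text{pilot }k}h_i\Big\}+\hat T'.
\end{equation}
The deduction in $n'$ pays for anchors and rounding.

\paragraph{Two waves.} Take $m_k=2\lceil\mu_k\sqrt n/2\rceil$. Draw seven disjoint random blocks of size $\lfloor m_k/7\rfloor$ from the pilot, and let $M_k$ be the median of their variance estimates, as in median-of-means \citep{nem}. Put $\tilde\sigma_k^2=\hat\sigma_k^2$ if $|\hat\sigma_k^2-M_k|\le3\eps M_k$, and $\tilde\sigma_k^2=M_k$ otherwise. Let $\hat\nu$ be the Neyman allocation in the remaining cohort for the vector $((1-\omega_k)N_k\tilde\sigma_k)_k$. Compute $\hat T'$ from \eqref{eq:cf} with $b_k=\nu_k^H=\langle\hat\nu\rangle_k$.

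\paragraph{Three waves.} Fix $q'\in(q,1)$ and take $m_k=m=2\lceil\log n/\log(1/q')\rceil$. Let $s_k$ be the infimum over $\theta$ of the $(\lfloor\delta m\rfloor+1)$th largest value of $|h_i-x_i\cdot\theta|$ in the pilot, a least quantile scale \citep{rous}. The constants $\delta$ and $L$ are given by Lemma~\ref{lem:scale}. Compute $\hat T'$ by refining the guesses $(1-\lambda_k)s_k$, with factor $2L$, in the remaining cohort.

\section{Gain from additional waves}\label{sec:gain}

\subsection{Analytical results}

Suppose every $\rho_k>1$. Then $k_0=K-1$ and $\cE_1\to K-1$. By symmetry and convexity, equal pilots are optimal for two waves, and
\[
\Gamma=\frac{\sqrt{\kappa-1}}2\ \min_{y>0}\ \max_{1\le j\le K}\Big\{(K-j)y+\frac{1-1/j}{y}\Big\}.
\]
For $K=2$ this is $\sqrt{(\kappa-1)/8}$. If also $\kappa=3$, two waves waste $0.5\sqrt n$ individuals and three waves waste about $8.4\log n$. These leading terms cross near $n=30{,}000$, so the better rate need not be an advantage in a small study.

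Whenever $k_0\ge1$, the constants in (ii) and (iii) are positive and diverge as $\kappa\to\infty$. Neither rate can therefore hold uniformly if (A1) is simply dropped.

\subsection{Estimated influence functions}

In regression, $h_i$ involves unknown parameters. The two-wave weights use $h$ only through the pilot variance estimates, so first-order optimality survives their estimation.

\begin{corollary}\label{cor}
Assume (A1), (A2) and $\sigma_k>0$ for all $k$. In the two-wave design, replace $\hat\sigma_k$ and $\tilde\sigma_k$ by wave-1 statistics whose ratios to $\sigma_k$ tend to $1$ in probability. Then $\sum_iw_ih_i-T=R+o_p(\sqrt{F^*})$, where $E(R\mid\text{wave 1})=0$ and $E(R^2\mid\text{wave 1})\le V^*+o_p(F^*)$.
\end{corollary}

The square root of RSS is 1-Lipschitz in $h$. Hence $\hat\sigma_k$ computed from estimates $\hat h_i$ qualifies if the pilot mean of $(\hat h_i-h_i)^2$ is $o_p(\sigma_k^2)$.

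\section{Discussion}\label{sec:disc}

The optimal raking design can be learned at a logarithmic cost in sample size. Three waves are enough, and when $k_0\ge1$ two are not. The auxiliary variables add nothing to the leading cost, since the constants do not depend on $d$.

The second-order results concern the total of the influence functions. For a regression coefficient with estimated influence functions we have only the first-order Corollary~\ref{cor}. The strata are taken as given, and the designs are tuned using $\kappa$. As with the generalized regression estimator, some weights may be negative. The estimator \eqref{eq:final} need not be exactly unbiased, although its bias is included in \eqref{eq:guar}. The constants are asymptotic and we report no simulations.

\section*{Appendix}
\appendix

\section{Technical detail}

Throughout, $n$ is large. Constants $C,c>0$ depend only on $K,d,\kappa,\rho$ and $\mu$. The symbols $O$ and $o$ are uniform over cohorts, but may also depend on $\eps,q',\delta$ and $L$. All our estimators are exact in a stratum with $\sigma_k=0$, and all variance estimates there are $0$. We omit such strata from error sums and assume $A>0$. Put $\gamma=A/n$ and $F_k=a_k^2/\nu_k^*$.

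In each stratum, change basis so that $xx^\top$ has mean $I$. By (A1), the stratum means of $|x|^4$ and $(r/\sigma_k)^4$ are at most $C$. Write $\Delta$ for $\hat\theta$ minus the stratum least squares coefficient. We drop the index $k$ when possible.

\emph{Deleting $m=O(\sqrt n)$ individuals from a stratum preserves (A1) with $2\kappa$, and multiplies $\sigma$ by $1+o(1)$.} To see this, standardize any linear combination of $h$ and $S$. By Cauchy--Schwarz, the deleted individuals contribute $O(\sqrt{m/N_k})$ to its first two moments. Its variance becomes $1+o(1)$, and its fourth central moment at most $\kappa+o(1)$. Lemmas~\ref{lem:one}--\ref{lem:guess} thus also apply to the remaining cohort.

\begin{lemma}\label{lem:one}
For a simple random sample of size $b$ from a stratum, with independent anchors, $E|\Delta|^2\le C\sigma^2/b$. Also $\hat\sigma^2/\sigma^2=\zeta-\chi$, where $E\zeta=1$, $\var\zeta\le(\kappa-1)/b$, $\chi\ge0$ and $E\min(\chi,1)\le C/b$.
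\end{lemma}

\begin{proof}
Let $X$ be the stratum design matrix and $\hat\theta_P$ the anchor fit. We recall the argument of \citet{derez}. For $i\notin P$, the square of the minor of $[X,h]$ on the rows $P\cup\{i\}$ is $\det(X_P)^2(h_i-x_i\cdot\hat\theta_P)^2$. Summing over $P$ and $i$ by Cauchy--Binet gives $E\sum_i(h_i-x_i\cdot\hat\theta_P)^2\le(p+1)\sum_ir_i^2$. So the anchor fit has $E|\Delta|^2\le p\sigma^2$.

Let $G$ and $g$ be the sample means of $xx^\top$ and $xr$. Then $E|g|^2\le C\sigma^2/b$, and Chebyshev's inequality shows that $G\succeq I/2$ fails with probability at most $C/b$. When it holds, $|\Delta|\le2|g|$. This proves the first claim.

Put $\bar\sigma^2=(N_k-1)\sigma^2/N_k$, and let $\zeta$ be the sample mean of $r^2/\bar\sigma^2$. Then $\chi\ge0$, and $\chi=g^\top G^{-1}g/\bar\sigma^2\le2|g|^2/\bar\sigma^2$ when $G\succeq I/2$. The other claims follow.
\end{proof}

\begin{lemma}\label{lem:var}
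In Section~\ref{sec:cf}, let the $b_k$ be non-random. Suppose that either all $\nu_k^H=b_k$ or all $b_k\le N_k/5$. Then $E\hat T=T$ and $\var\hat T\le CA^2$. If also $\operatorname{sd}(1/\nu_k^H)=O(b_k^{-3/2})$ whenever $a_k>0$, then
\[
\var\hat T\le\sum_ka_k^2\,E\Big(\frac1{4\nu_k^1}+\frac1{4\nu_k^2}\Big)-B+O\Big(\Big\{\sum_k\frac{a_k}{b_k}\Big\}^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\cG$ record the splits and anchors. We have $\hat T-T=Z_1+Z_2$, where $Z_H$ is the sum over $k$ of $N_k^H$ times the sample mean minus the half mean of $r-x\cdot\Delta_k^{H'}$. Given $\cG$ and the orderings of the halves $H'$, the halves $H$ yield independent simple random samples. So $EZ_H=0$ and
\[
EZ_H^2=\sum_kE\Big[(N_k^H)^2\Big(\frac1{\nu_k^H}-\frac1{N_k^H}\Big)\var_H(r-x\cdot\Delta_k^{H'})\Big],
\]
where $\var_H$ is the variance over the half, with divisor $N_k^H-1$. It is at most $C(\sigma^2+|\Delta|^2)$, so $\var\hat T\le CA^2$.

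Since $\sum_i x_ir_i=0$, the covariance of $x$ and $r$ over a half has $L^2$ norm at most $C\sigma/\sqrt{N_k}$. By Lemma~\ref{lem:one}, replacing $\var_H(r-x\cdot\Delta)$ by $\var_H(r)$ therefore changes it by at most $C\sigma^2/b$ in $L^1$. Next, $\var_H(r)$ has mean $\sigma^2$ and standard deviation at most $C\sigma^2/\sqrt{N_k}$. Its covariance with $1/\nu^H$ is thus $O(\sigma^2/b^2)$. Finally $(N_k^H)^2=N_k^2/4+O(N_k)$. Hence $EZ_1^2+EZ_2^2$ equals the stated main term plus $O(\sum_ka_k^2/b_k^2)$.

It remains to bound $EZ_1Z_2$. Given $\cG$ and all step-3 samples, $Z_1$ and $Z_2$ are independent, and $Z_H$ has mean $\sum_kN_k^H\,V_k^H\cdot\Phi_k^{H'}$. Here $V_k^H$ is the mean of $(r/\sigma_k,x)$ over the step-3 sample of half $H$ minus its mean over that half, and
\[
\Phi_k^{H'}=\varphi\,(\sigma_k,-\Delta_k^{H'}),\qquad\varphi=\frac{b_kN_k^H}{N_k^H-b_k}\Big(\frac1{\nu_k^H}-\frac1{N_k^H}\Big)\in[0,1],
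\]
with $\varphi=1$ if $\nu_k^H=b_k$. Then $\operatorname{sd}(\varphi)=O(b_k^{-1/2})$, so $\Phi_k^{H'}$ is within $O(\sigma_kb_k^{-1/2})$ in $L^2$ of the constant vector $(\sigma_kE\varphi,0)$.

Given $\cG$, the pairs $(V^1,\Phi^1)$ and $(V^2,\Phi^2)$ are independent, $EV_k^H=0$ and $E|V_k^H|^2\le C/b_k$. So we may subtract these constant vectors from the $\Phi$'s in $E[(V_k^1\cdot\Phi_k^2)(V_l^2\cdot\Phi_l^1)\mid\cG]$. Cauchy--Schwarz, applied within each half and then over $\cG$, bounds the expectation by $O(\sigma_k\sigma_l/(b_kb_l))$. Summing over $k$ and $l$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:alloc}
Let $\nu$ be feasible, and let $\hat\nu=\nu^*(\hat a)$ with $\hat a_k^2=u_ka_k^2$ and $u_k>0$. Sums below are over the strata with $a_k>0$, where we assume $\nu_k>0$.
\begin{enumerate}
\item[(a)] $\nu_k^*\ge(\min_l\bar N_l)\,a_k/A\ge ca_k/\gamma$, and $A^2/n\le F^*\le CA^2/n$.
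\item[(b)] If all $u_k\in[1/y,y]$, then $\nu_k^*/y\le\hat\nu_k\le y\nu_k^*$.
\item[(c)] With $y_k=\nu_k/\hat\nu_k$ and any $\bar u>0$,
\[
F(\hat\nu)-F(\nu)\le\sum_k\frac{a_k^2}{\nu_k}(y_k-1)\Big(1-\frac{u_ky_k}{\bar u}\Big),\qquad
(y_k-1)\Big(1-\frac{u_ky_k}{\bar u}\Big)\le\frac{(u_k-\bar u)^2}{4u_k\bar u}.
\]
\item[(d)] $F(\nu)-F^*\ge\sum_ka_k^2\nu_k(1/\nu_k-1/\nu_k^*)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\tau\ge n/A$ and Cauchy--Schwarz. In (b), the allocations coincide if $\tau=\infty$; otherwise their multipliers differ by a factor of at most $\sqrt y$. For (c), $F(\hat\nu)-F(\nu)=\sum_k(a_k^2/\nu_k)(y_k-1)$, while optimality of $\hat\nu$ in the direction $\nu-\hat\nu$ gives $\sum_k(a_k^2/\nu_k)u_ky_k(y_k-1)\le0$. The second inequality maximizes a quadratic in $y_k$. In (d), the right side is the remainder after the linear Taylor term of $F$ at $\nu^*$, and that term is non-negative by optimality.
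\end{proof}

\begin{lemma}\label{lem:guess}
Refining a guess uses at most $n+K(d+3)$ individuals and gives an unbiased estimator with variance at most $CA^2$. If $s_k/L\le\sigma_k\le Ls_k$ for all $k$, its variance is at most $V^*+O(\gamma^2)$.
\end{lemma}

\begin{proof}
Truncation and Lemma~\ref{lem:alloc}(a) give $\hat\nu_k^{H'}\ge10c_0n\tilde p_k$, so $b_k\le\nu_k^H$. Also $b_k\le N_k/5$ and $\nu_k^H\le\hat\nu_k^{H'}/2+1$. The first claim follows from Lemma~\ref{lem:var}.

Suppose the guesses are within the factor $L$. Then $a_k/b_k=O(\gamma)$, and $\gamma=O(a_k/b_k)$ if $b_k\ge2$. Truncation moves $\hat\sigma_k$ towards $\sigma_k$ and keeps $u_k=\hat\sigma_k^2/\sigma_k^2$ in $[L^{-4},L^4]$. So $E(u_k-1)^2=O(1/b_k)$ by Lemma~\ref{lem:one}. Lemma~\ref{lem:alloc}(a,c) yields
\begin{equation}\label{eq:plug}
EF(\hat\nu^{H'})-F^*=O\Big(\sum_kF_k/b_k\Big)=O(\gamma^2).
\end{equation}
If $b_k\ge2$, then $\hat\nu_k^{H'}\ge b_k$, and Lemma~\ref{lem:alloc}(d) gives
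\[
E\big(1/\hat\nu_k^{H'}-1/\nu_k^*\big)^2=O\{\gamma^2/(a_k^2b_k)\}=O(b_k^{-3}).
\]
In this case $|1/\nu_k^H-2/\hat\nu_k^{H'}|\le C/b_k^2$, so $\operatorname{sd}(1/\nu_k^H)=O(b_k^{-3/2})$. For $b_k=1$ that bound is trivial. Now apply Lemma~\ref{lem:var}, using \eqref{eq:plug} and $1/\langle\nu\rangle_k\le2/\nu_k+C/N_k^2$.
\end{proof}

\begin{lemma}\label{lem:scale}
For each $q'\in(q,1)$ there are $\delta$ and $L$ such that the three-wave pilot satisfies $\sigma_k/L\le s_k\le L\sigma_k$ with probability $1-O(q'^m)=1-O(n^{-2})$.
\end{lemma}

\begin{proof}
Let $z\in(0,1)$ solve $1/z-z=\sqrt{\kappa-1}$, so that $q=1/(1+z^2)$. Let $Z$ have mean $0$, variance $1$ and $EZ^4\le\kappa$. An interval of length $\ell<z$ lies in $[-z,z]$ or in one of the half-lines $\pm Z\ge z-\ell$. Cantelli's inequality, applied to $Z^2$ or to $Z$, bounds its probability by $q$ or by $1/\{1+(z-\ell)^2\}$ respectively. Fix $q_1\in(q,q')$. Every $h-x\cdot\theta$ has standard deviation at least $\sigma/2$. So for large $L$ and every $\theta$, at most $q_1N_k$ individuals satisfy $|h_i-x_i\cdot\theta|\le\sigma/L$.

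Put $j=\lfloor\delta m\rfloor$. If $s<\sigma/L$, some $m-j$ of the pilot inequalities $|h_i-x_i\cdot\theta|\le\sigma/L$ define a non-empty polyhedron. A minimal face of it is the solution set of at most $p$ equations $h_i-x_i\cdot\theta=\pm\sigma/L$. Take a union bound over the omitted positions and the positions and signs of the equations. Conditioning on the individuals in the equations fixes their minimum-norm solution $\theta$. Hence
\[
P(s<\sigma/L)\le\binom mj(2m+1)^p\Big(\frac{q_1N_k}{N_k-m}\Big)^{m-j-p},
\]
which is $O(q'^m)$ for small $\delta$. If $s>L\sigma$, then $j+1$ pilot residuals exceed $L\sigma$ in absolute value. This has probability at most $2^mL^{-2\delta m}\le q'^m$ for large $L$.
\end{proof}

\section{Proof of the upper bounds}\label{app:up}

\paragraph{One wave.} Since $\nu_k^*\le\bar N_k$, we have $F(\nu)\le F^*\sum_k\bar N_k/\{n-K(d+3)\}$. Lemma~\ref{lem:var} adds only $O(\gamma^2)=O(F^*/n)$. This gives the upper bound in (i).

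\paragraph{Reusing the pilot.} Put $m=\max_km_k$, $\pi^*=\nu^*/n$, $f_k=\nu_k^*/D_k\le1/\eps$, and
\[
\eta=\frac{\sum_km_k(1-f_k)_++2K(d+2)}{n-\sum_km_kf_k},\qquad\nu_k^\circ=(1-\eta)(1-\omega_k)\nu_k^*.
\]
For small $\eps$ we have $D_k\le N_k$, so $\omega_k\ge m_k/N_k$ and $\nu_k^\circ\le N_k'$. Also $\sum_k\nu_k^\circ=(1-\eta)(n-\sum_km_kf_k)\le n'$. So $\nu^\circ$ is feasible in the remaining cohort. Define
\[
Q(\nu)=\sum_k(1-\omega_k)^2a_k^2\Big(\frac1{\nu_k}-\frac1{N_k'}\Big).
\]
Let $\sigma_k'$ be the residual standard deviation of $h$ after deleting the pilot, and define $Q'$ in the same way with $\sigma_k'$ in place of $\sigma_k$. Since $(1-\lambda_k)N_k'=(1-\omega_k)N_k$, $Q'$ is the function $F-B$ of the remaining cohort.

\begin{lemma}\label{lem:pilot}
Let $\cA$ be a wave-1 event of probability $1-O(n^{-2})$. Suppose that on $\cA$ we have $\var(\hat T'\mid\text{wave 1})\le Q'(\nu)+O(\gamma^2)$, where $\nu$ is determined by wave 1 and $ca_k/\gamma\le\nu_k\le N_k'$. Then
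\[
E(\hat T-T)^2\le V^*+\frac{F^*}n\Big\{\sum_{k:\pi_k^*<\eps}m_k+o(m)\Big\}+E\big[1_\cA\{Q(\nu)-Q(\nu^\circ)\}\big].
\]
\end{lemma}

\begin{proof}
Let $U_k$ be the error of $\hat T_k^{(1)}$. The error of $\hat T'$ has mean zero given wave 1, so
\[
E(\hat T-T)^2=E\Big(\sum_k\lambda_kU_k\Big)^2+E\var(\hat T'\mid\text{wave 1}).
\]
The complement of $\cA$ contributes $O(A^2n^{-2})=O(F^*/n)$ to the second term. Moreover $(N_k'-1)(\sigma_k'^2-\sigma_k^2)\le m_k\sigma_k^2-\sum_{\text{pilot}}r_i^2$, and the right side has $L^1$ norm $O(\sigma_k^2\sqrt m)$. As $a_k^2/\nu_k\le CF^*$, replacing $Q'$ by $Q$ costs $O(F^*\sqrt m/n)$. Since $Q(\nu^\circ)\ge0$, it now suffices to bound $E(\sum_k\lambda_kU_k)^2+EQ(\nu^\circ)$.

By Lemmas~\ref{lem:one} and~\ref{lem:alloc}(b), $D_k/\max(\nu_k^*,\eps n)\to1$ in probability. By boundedness, $\omega_k$ and $\lambda_k$ are within $o(m/n)$ in $L^4$ of their values $\omega_k^\circ$ and $\lambda_k^\circ$ at $\hat a=a$. Likewise
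\begin{equation}\label{eq:f}
E(f_k-1)_+=o(1),\qquad E(1-f_k)_+\le1(\pi_k^*<\eps)+o(1).
\end{equation}
Now $U_k$ is the sum over $H$ of $N_k^H$ times the sample mean of $r$, plus a term involving $\Delta$ whose $L^2$ norm is $O(a_k/m)$. The first part has $L^4$ norm $O(a_k/\sqrt m)$, because moments of sample means without replacement are bounded by those with replacement \citep[Theorem 4]{hoeffding}. Hence $\|(\lambda_k-\lambda_k^\circ)U_k\|_2=o(a_k\sqrt m/n)$. The $U_k$ are independent and centred, so Lemma~\ref{lem:var} gives
\[
E\Big(\sum_k\lambda_kU_k\Big)^2\le E\sum_k\lambda_k^2a_k^2\Big(\frac1{m_k}-\frac1{N_k}\Big)+o(F^*m/n).
\]
The definition of $\lambda_k$ gives the identity
\[
\lambda_k^2\Big(\frac1{m_k}-\frac1{N_k}\Big)-\frac{(1-\omega_k)^2}{N_k'}=\frac{\omega_k^2}{m_k}-\frac1{N_k}.
\]
Therefore
\begin{align*}
\sum_k\lambda_k^2a_k^2\Big(\frac1{m_k}-\frac1{N_k}\Big)+Q(\nu^\circ)
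&=\sum_kF_k\Big(\omega_kf_k+\frac{1-\omega_k}{1-\eta}\Big)-B\\
&\le\frac{F^*}{1-\eta}-B+\sum_kF_k\omega_k(f_k-1)_+ .
\end{align*}
Take expectations and use \eqref{eq:f}.
\end{proof}

We also need the following observation.

\smallskip\noindent
$(*)$ \emph{For small $\eps$, some $\pi\in\Pi$ vanishes wherever $\pi_k^*<\eps$ and satisfies $|\pi-\pi^*|\le C\eps$.}
\smallskip

\noindent
Indeed, the strata with $\pi_k^*\ge\eps$ contain at least $(1-K\eps)n$ individuals. By (A2), their $\rho_k$ sum to more than $1$. On these strata, start from $\min(\pi_k^*,\rho_k)$ and add the missing mass, which is at most $K\eps+o(1)$.

\paragraph{Three waves.} Let $\cA$ be the event of Lemma~\ref{lem:scale} for all strata. On $\cA$ the guesses are within a factor $2L$ in the remaining cohort. Lemma~\ref{lem:guess} then verifies the hypothesis of Lemma~\ref{lem:pilot} with $\nu=\nu^\circ$. By $(*)$, at most $k_0$ strata have $\pi_k^*<\eps$. So $n\cE_3\le\{k_0+o(1)\}m$. Letting $q'\downarrow q$ gives the upper bound in (iii).

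\paragraph{Two waves.} Let $\cA_k$ be the event $|M_k-\sigma_k^2|\le\eps\sigma_k^2$, and let $\cA=\bigcap_k\cA_k$. Given the earlier blocks, each block estimate misses this range with probability $O(1/m)$, by Lemma~\ref{lem:one} and the remark on deletion. The median misses only if four blocks do. So $P(\cA)=1-O(m^{-4})=1-O(n^{-2})$.

Put $u_k=\tilde\sigma_k^2/\sigma_k^2$ on $\cA_k$ and $u_k=1$ elsewhere. The $u_k$ are independent. In the notation of Lemma~\ref{lem:one},
\[
|u_k-1|\le\min(5\eps,|\zeta-\chi-1|)\le|\zeta-1|+\min(\chi,5\eps).
\]
Also $u_k=\zeta-\chi$ on $\cA_k\cap\{|\zeta-1|\le\eps/2,\ \chi\le\eps/2\}$, whose complement has probability $O(1/m)$. Using $E\min(\chi,5\eps)^2\le C\eps/m$, and Cauchy--Schwarz on that complement, we obtain
\begin{equation}\label{eq:u}
\var u_k\le\frac{\kappa-1+C\sqrt\eps}{m_k},\qquad Eu_k=1+O(1/m).
\end{equation}
By Lemmas~\ref{lem:var} and~\ref{lem:alloc}(a), Lemma~\ref{lem:pilot} applies with $\nu=\hat\nu$. It remains to bound $Q(\hat\nu)-Q(\nu^\circ)$ on $\cA$. Divide the strata with $a_k>0$ into $J_1=\{k:\tau a_k>(1+8\eps)N_k\}$ and the rest, $J_2$.

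We claim that $\hat\nu_k=N_k'$ for $k\in J_1$. By (A2), any set of strata containing at most $n$ individuals contains at most $(1-c)n$. This settles the case $\tau=\infty$. Otherwise it shows that $\nu^*$ gives at least $cn$ individuals to the strata with $\tau a_k<N_k$. On $\cA$, the ratio $(1-\omega_k)\tilde\sigma_k/\sigma_k$ lies within $3\eps$ of $1$. If the multiplier $\hat\tau$ of $\hat\nu$ were at most $(1-4\eps)\tau$, we would have $\sum_k\hat\nu_k\le n-c\eps n<n'$, a contradiction. So $\hat\tau>(1-4\eps)\tau$, and the claim follows for small $\eps$.

Let $W=\sum_{J_2}F_k$ and $\bar u=\sum_{J_2}F_ku_k/W$, with $\bar u=1$ if $J_2$ is empty. Apply Lemma~\ref{lem:alloc}(c) to the vector $((1-\omega_k)a_k)_k$ and the allocation $\nu^\circ$. Its coefficients are $F_k\{1+O(m/n)\}$.

For $k\in J_1$ we have $y_k=\nu_k^\circ/N_k'$ and $\omega_k^\circ=m_k/N_k$, so $E|y_k-1|\le Cm/n$. Also $|1-u_ky_k/\bar u|\le C\eps$. These terms contribute at most $C\eps F^*m/n$. By independence and \eqref{eq:u}, the terms in $J_2$ contribute at most
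\[
\frac{1+C\eps}4E\sum_{J_2}F_k(u_k-\bar u)^2=\frac{1+C\eps}4\sum_{J_2}F_k\Big(1-\frac{F_k}W\Big)\var u_k+O(F^*/m^2).
\]
If $J_2$ is non-empty, then $F_k\ge\nu_k^*/\tau^2$ for every $k$, and $F_k\le(1+8\eps)^2\nu_k^*/\tau^2$ on $J_2$. Hence $F_k/F^*\le(1+C\eps)\pi_k^*$ and $F_k/W\ge(1-C\eps)\pi_k^*$ on $J_2$. Lemma~\ref{lem:pilot} now bounds $\sqrt n$ times the excess by
\[
\sum_{k:\pi_k^*<\eps}\mu_k+\sum_k\frac{(\kappa-1)\pi_k^*(1-\pi_k^*)}{4\mu_k}+C\sqrt\eps+o(1).
\]
By $(*)$ this is at most $\sup_\Pi\Lambda(\mu,\cdot)+C\sqrt\eps+o(1)$. Let $\eps\to0$ and then optimize $\mu$. This gives the upper bound in (ii).

\paragraph{Proof of Corollary~\ref{cor}.} Let $R$ be the error of $\hat T'$, which is conditionally centred. The pilot term is $O_p(A\sqrt m/n)=o_p(\sqrt{F^*})$. Lemmas~\ref{lem:var} and~\ref{lem:alloc}(a,c), with $\sigma_k'/\sigma_k\to1$, bound the conditional variance of $R$ by $Q(\nu^\circ)+o_p(F^*)$. Finally $Q(\nu^\circ)=V^*+O(F^*m/n)$. \qed

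\section{Proof of the lower bounds}\label{app:low}

We draw the cohort at random, and expectations now include this randomness. Take $S=0$, a set $J$ of strata, and scales $g_k>0$. Fix an interval $I=[t_0,t_1]\subset(1-q,1/2)$. For $k\in J$, draw $t_k$ independently from the density $\phi(t)\propto(t-t_0)^4(t_1-t)^4$ on $I$. Put $h_i=g_k\xi_i/N_k$, with independent $\xi_i\sim\text{Bernoulli}(t_k)$. Outside $J$ put $h=0$.

Write $v(t)=t(1-t)$ and $\alpha_k=g_k\sqrt{v(t_k)}$, and let $n_k$ be the number sampled in stratum $k$. Constants may now depend on $I$ and on the vector $\pi$ chosen below. Suppose a procedure satisfies \eqref{eq:guar} with $e=e_n$, and let $\tilde T$ be $\hat T$ truncated to $[0,\sum_Jg_k]$.

\begin{lemma}\label{lem:bayes}
There are functions $Y_k\ge1$ of the data, with $EY_k\le C$, such that every feasible allocation $\nu(t)$ satisfies
\[
E\sum_J\frac{\alpha_k^2}{n_k+Y_k}+E\{\tilde T-E(T\mid\text{data})\}^2\le(1+e_n)E\sum_J\frac{\alpha_k^2}{\nu_k(t)}+C\Big(\sum_Jg_k\Big)^2\exp(-cn).
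\]
Here $C$ and $c$ do not depend on the $g_k$.
\end{lemma}

\begin{proof}
A binary variable with mean $f$ has kurtosis $1/v(f)-3$, which is at most $\kappa$ when $1-q\le f\le q$. So (A1) fails with probability at most $C\exp(-cn)$. When it holds, the mean squared error of $\tilde T$ is at most $(1+e_n)F(\nu(t))-B$, a quantity that is always non-negative. Since $E(a_k^2\mid t)=\alpha_k^2$, the right side of the lemma is at least $E(\tilde T-T)^2+E\sum_J\alpha_k^2/N_k$.

Whatever the design, the strata are independent given the data. If $X$ ones were seen in stratum $k$, the posterior density of $t_k$ is $\varrho(t)\propto\phi(t)t^X(1-t)^{n_k-X}$. Put
\[
\psi=(v\varrho)'/\varrho=X-n_kt+\ell(t),\qquad\ell=(v\phi)'/\phi,
\]
and let a bar denote a posterior mean. Integration by parts gives $\bar\psi=0$, $\overline{t\psi}=-\bar v$ and $\overline{\psi^2}=n_k\bar v-\overline{v\ell'}$. By Cauchy--Schwarz,
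\[
\var(t_k\mid\text{data})\ge\frac{\bar v}{n_k+Y_k},\qquad Y_k=1+\frac{\overline{|\ell'|}}{4v(t_0)}.
\]
We have $EY_k\le C$ because $\int|\ell'|\phi<\infty$. The posterior variance of the stratum total is thus at least
\[
\frac{g_k^2\bar v}{N_k^2}\Big\{\frac{(N_k-n_k)^2}{n_k+Y_k}+N_k-n_k\Big\}\ge g_k^2\bar v\Big(\frac1{n_k+Y_k}-\frac1{N_k}\Big).
\]
Sum over $k$, and decompose $E(\tilde T-T)^2$ about the posterior mean.
\end{proof}

\paragraph{One wave.} The $n_k$ do not depend on $h$, and some stratum has $En_k\le n\bar N_k/\sum_l\bar N_l$. Take $J=\{k\}$, $g_k=1$ and $\nu_k=\bar N_k$. Lemma~\ref{lem:bayes} and Jensen's inequality give
\[
1+e_n\ge\frac{v(t_0)}{v(t_1)}\,\frac{\bar N_k}{En_k+C}-o(1).
\]
Shrinking $I$ proves (i).

\paragraph{A basic inequality.} Fix $\pi\in\Pi$ with $\pi_k<\rho_k$ for all $k$. By (A2), every point of $\Pi$ is a limit of such vectors with the same support. Let $J$ be the support of $\pi$, and put $g_k=\pi_k$, $A_0=\sum_J\alpha_k$, $p_k=\alpha_k/A_0$ and $y_k=(n_k+Y_k)/n$. Given a small $\eta>0$, take $I$ so short that $A_0^2$ varies by a factor of at most $1+\eta$, and $p_k$ lies in $I_k=[(1-\eta)\pi_k,(1+\eta)\pi_k]$. Then $\nu(t)=np$ is feasible. We have
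\[
\sum_J\frac{p_k^2}{y_k}-1=1-\sum_Jy_k+\sum_J\frac{(p_k-y_k)^2}{y_k}.
\]
Since $\sum_kn_k\le n$, Lemma~\ref{lem:bayes} gives
\begin{equation}\label{eq:basic}
(1+\eta)e_n+\frac Cn\ge\frac1n\sum_{k\notin J}En_k+E\sum_J\frac{(p_k-y_k)^2}{y_k}.
\end{equation}

\paragraph{Two waves.} Let $\bar m_k\le En_k$ be the expected size of wave 1 in stratum $k$, which does not depend on $h$. Let $\hat y_k$ be $n_k/n$ truncated to $I_k$. It is a function of the wave-1 data and independent randomization. The function $y\mapsto(p_k-y)^2/y$ is convex with minimum at $p_k$, so
\[
E\frac{(p_k-y_k)^2}{y_k}\ge\frac{E(p_k-\hat y_k)^2}{(1+\eta)\pi_k}-\frac Cn .
\]
We now use the argument of the van Trees inequality \citep{gill}. For $l\in J$, let $W_l$ be the derivative in $t_l$ of the log joint density of $t$ and the wave-1 data. The $W_l$ are orthogonal, $EW_l^2=\bar m_lE(1/v)+C$, and integration by parts gives $E\{(\hat y_k-p_k)W_l\}=E\partial_lp_k$. By Bessel's inequality,
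\[
E(p_k-\hat y_k)^2\ge\sum_{l\in J}\frac{(E\partial_lp_k)^2}{\bar m_lE(1/v)+C},\qquad
\partial_lp_k=p_k\{1(k=l)-p_l\}\frac{1-2t_l}{2v(t_l)}.
\]
Note that $\sum_k\pi_k\{1(k=l)-\pi_l\}^2=\pi_l(1-\pi_l)$, and that $(1-2t)^2/v(t)=\kappa-1$ at $t=1-q$.

Take a subsequence along which $\sqrt n\,e_n$ tends to its lower limit $e_*$, which we may assume finite, and $\bar m_k/\sqrt n\to\mu_k\in[0,\infty]$. Substitute the bounds above into \eqref{eq:basic} and let $n\to\infty$. Then shrink $I$ to $1-q$ and let $\eta\to0$. This gives $e_*\ge\Lambda(\mu,\pi)$, and by approximation the same holds for every $\pi\in\Pi$.

No $\mu_k$ is zero, since $\Pi$ contains a vector with all entries in $(0,1)$. If $\mu_k=\infty$, then no $\pi\in\Pi$ has $\pi_k=0$, and replacing $\mu_k$ by a large finite number increases $\sup_\Pi\Lambda$ arbitrarily little. Hence $e_*\ge\Gamma$, which proves (ii).

\paragraph{Any number of waves.} We may assume $e_n=O(\log n/n)$. Choose $\pi$ with $k_0$ zero entries, and write $E_0$ for expectation under the prior used in \eqref{eq:basic}. Fix $k\notin J$. We bound $E_0n_k$ by a change of measure in the manner of \citet{lai}.

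Add $k$ to $J$, with scale $g_k=g$. Apply Lemma~\ref{lem:bayes} with $\nu_k=\bar N_k-1$ and $\nu_l=1/K$ for $l\in J$. Since $n_k\le\bar N_k$, we have $1/(n_k+Y_k)\ge1/\bar N_k-Y_k/\bar N_k^2$. Dividing by $g^2$ and letting $g\to\infty$ with $n$ fixed gives
\[
\limsup_{g\to\infty}g^{-2}E\{\tilde T-E(T\mid\text{data})\}^2\le C\Big(\frac{e_n}n+\frac1{n^2}\Big).
\]
Consider the sample paths on which $n_k\le N_k/2$ and only zeros are seen in stratum $k$. On these paths $E(T\mid\text{data})\ge gt_0/2$, while $\tilde T\le\max(\hat T,0)$ and $\hat T$ does not involve $g$. Their likelihood ratio with respect to the original prior is at least $(1-t_1)^{n_k}$. By Fatou's lemma, the left side is at least
\[
(t_0/2)^2\big\{E_0(1-t_1)^{n_k}-(1-t_1)^{N_k/2}\big\}.
\]
Hence $E_0(1-t_1)^{n_k}=O(n^{-2}\log n)$. Jensen's inequality gives
\[
E_0n_k\ge\frac{\{2-o(1)\}\log n}{\log\{1/(1-t_1)\}}.
\]
Insert this in \eqref{eq:basic} for each of the $k_0$ strata outside $J$. Letting $t_1\downarrow1-q$ and $\eta\to0$ proves (iii), and completes the proof of Theorem~\ref{thm}. \qed

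\begin{thebibliography}{99}
\bibitem[Armstrong(2022)]{armstrong} T. B. Armstrong. Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726, 2022.
\bibitem[Aznag et~al.(2026)]{aznag} A. Aznag, R. Cummings and A. N. Elmachtoub. A complexity measure for active learning in multi-group mean estimation. arXiv:2606.14690, 2026.
\bibitem[Carpentier et~al.(2015)]{carpentier} A. Carpentier, R. Munos and A. Antos. Adaptive strategy for stratified Monte Carlo sampling. \emph{J. Mach. Learn. Res.}, 16, 2015.
\bibitem[Chen and Lumley(2020)]{CL20} T. Chen and T. Lumley. Optimal multiwave sampling for regression modeling in two-phase designs. \emph{Stat. Med.}, 39, 2020.
\bibitem[Chen and Lumley(2021)]{CL21} T. Chen and T. Lumley. Optimal sampling for design-based estimators of regression models. arXiv:2106.08530, 2021.
\bibitem[Chernozhukov et~al.(2018)]{chern} V. Chernozhukov et al. Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.}, 21, 2018.
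\bibitem[Cochran(1977)]{cochran} W. G. Cochran. \emph{Sampling Techniques}, 3rd edition. Wiley, 1977.
\bibitem[Dagdoug and Haziza(2026)]{dagdoug} M. Dagdoug and D. Haziza. Machine learning methods for finite population parameter estimation in survey sampling. arXiv:2604.01160, 2026.
\bibitem[Derezi\'nski and Warmuth(2017)]{derez} M. Derezi\'nski and M. K. Warmuth. Unbiased estimates for linear regression via volume sampling. \emph{Adv. Neural Inf. Process. Syst.}, 30, 2017.
\bibitem[Deville and S\"arndal(1992)]{deville} J.-C. Deville and C.-E. S\"arndal. Calibration estimators in survey sampling. \emph{J. Amer. Statist. Assoc.}, 87, 1992.
\bibitem[Gill and Levit(1995)]{gill} R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1, 1995.
\bibitem[Hahn et~al.(2011)]{hahn} J. Hahn, K. Hirano and D. Karlan. Adaptive experimental design using the propensity score. \emph{J. Bus. Econom. Statist.}, 29, 2011.
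\bibitem[Hall(1981)]{hall} P. Hall. Asymptotic theory of triple sampling for sequential estimation of a mean. \emph{Ann. Statist.}, 9, 1981.
\bibitem[Hoeffding(1963)]{hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.
\bibitem[Kluger and Bates(2026)]{kluger} D. M. Kluger and S. Bates. M-estimation under two-phase multiwave sampling with applications to prediction-powered inference. arXiv:2602.16933, 2026.
\bibitem[Lai and Robbins(1985)]{lai} T. L. Lai and H. Robbins. Asymptotically efficient adaptive allocation rules. \emph{Adv. Appl. Math.}, 6, 1985.
\bibitem[McIsaac and Cook(2015)]{mcisaac} M. A. McIsaac and R. J. Cook. Adaptive sampling in two-phase designs: a biomarker study for progression in arthritis. \emph{Stat. Med.}, 34, 2015.
\bibitem[Morikawa et~al.(2026)]{morikawa} K. Morikawa, M. M. Pervin and J. K. Kim. TS-Neyman: posterior sampling for adaptive stratified estimation. arXiv:2606.08418, 2026.
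\bibitem[Nemirovsky and Yudin(1983)]{nem} A. S. Nemirovsky and D. B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem[Neyman(1934)]{neyman} J. Neyman. On the two different aspects of the representative method. \emph{J. R. Stat. Soc.}, 97, 1934.
\bibitem[Raj(1956)]{raj} D. Raj. Some estimators in sampling with varying probabilities without replacement. \emph{J. Amer. Statist. Assoc.}, 51, 1956.
\bibitem[Rousseeuw(1984)]{rous} P. J. Rousseeuw. Least median of squares regression. \emph{J. Amer. Statist. Assoc.}, 79, 1984.
\bibitem[Yamin(2026)]{yamin} J. C. Yamin. When and how to pilot: design rules for two-wave experiments. arXiv:2607.16982, 2026.
\bibitem[Yang et~al.(2025)]{yang} J. B. Yang, B. E. Shepherd, T. Lumley and P. A. Shaw. Optimal two-phase sampling designs for generalized raking estimators with multiple parameters of interest. arXiv:2507.16945, 2025.
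\bibitem[Zhao(2023)]{zhao} J. Zhao. Adaptive Neyman allocation. arXiv:2309.08808, 2023.
\end{thebibliography}

\end{document}
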